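\documentclass[reprint,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Bg}{\bm B_{\text g}}
\newcommand{\Eg}{\bm E_{\text g}}
\newcommand{\KJ}{K_{\text J}^{(\text g)}}
\newcommand{\RK}{R_{\text K}^{(\text g)}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A gravitational metrological triangle in full General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational metrological triangle was proposed for weak fields and slow rotation. It is shown here that it closes in stationary space-times of any field strength. Neutral Dirac particles resting on a mirror along a relativistic geoid display a quantum Hall effect wherever the gravitoelectric and gravitomagnetic fields have a nonzero scalar product. For independent particles at zero temperature, in a finite disordered device with four contacts, the gravitational von Klitzing constant is proved to be $h/m^2$ up to an error which is exponentially small in the square root of the number of flux quanta. Centrifugal, spin, curvature and post-Newtonian terms are kept to all orders. The proof also covers charged particles, so that the comparison of the electrical with the gravitational triangle remains a null test in strong gravity.
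\end{abstract}

\maketitle

\section{Quantum standards, gravity, and exactness}

Electrical metrology rests on three relations. The Josephson effect converts a frequency into a voltage, the quantum Hall effect converts a voltage into a current, and a pump ties this current to a second frequency. They can serve as standards because neither the shape of a device nor its imperfections appear in them.

L\"ammerzahl and Ulbricht \cite{LU} introduced a gravitational version of this triangle, with the constants $m/h$ and $h/m^2$, and proposed it as a test of the Weak Equivalence Principle and of the universality of $h$. Their derivation uses linearized gravity, the Schr\"odinger equation and an ideal rotating plate, and it drops the terms quadratic in the rotation. It leaves open whether the triangle is exact. This is not obvious: in General Relativity the gravitational charge of a particle is its energy, which, unlike $e$, varies from state to state.

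For the Josephson effect the relativistic law is known \cite{Anandan,Aytimbetov}. For the Hall effect less has been established. Fischer and Schopohl \cite{FS} extended Laughlin's argument to nonrelativistic rotating frames, assuming that a dissipationless Hall state exists. Hehl, Obukhov and Rosenow \cite{HOR} argued from macroscopic electrodynamics that $h/e^2$ is independent of gravity. They checked this microscopically to order $1/c^2$ for a clean sample and conjectured that disorder and edges do not change the conclusion; see also \cite{LHS}. Landau levels caused by the rotation of space-time have been found in special backgrounds \cite{DFS,KT}. Rigorous quantization theorems such as \cite{EG,BDFL} concern nonrelativistic systems and take a gap as a hypothesis.

In this letter we derive the gap and the quantized mass current from the Dirac equation in a general stationary space-time, with a bound on the error. Together with the known Josephson law this closes the triangle without a weak field approximation.

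\section{The structure of stationary Einstein gravity}

Let the apparatus follow a timelike Killing vector $\partial_t$. Near it the metric can always be written as
\begin{equation}
ds^2=N^2\Big[-\Big(c\,dt-\frac{a_i\,dx^i}{c}\Big)^2+\gamma_{ij}\,dx^idx^j\Big] \label{metric}
\end{equation}
with smooth time-independent coefficients. We set
\begin{equation}
N=1+\frac{\phi}{c^2}\,,\quad \Eg=-\bm\nabla\phi\,,\quad \Bg=\bm\nabla\times\bm a\,,
\end{equation}
where vector operations and volumes refer to $\gamma_{ij}$. None of these fields is assumed to be small. The surfaces of constant $\phi$ are those on which clocks run at equal rates, that is, relativistic geoids \cite{Philipp}. We select one of them, $\Sigma$, and scale $t$ so that $\phi=0$ there.

Consider a neutral Dirac particle of mass $m$ and Killing energy $E=mc^2+\varepsilon$. Its upper and lower two-spinors $u$ and $w$ satisfy (see the Supplement)
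\begin{align}
\big(m\phi-\varepsilon+\tfrac{\hbar}{4}\bm\sigma\cdot\Bg\big)u+c\,\bm\sigma\cdot\bm\Pi\,w&=0\,,\nonumber\\
c\,\bm\sigma\cdot\bm\Pi\,u-2Mc^2\,w&=0\,, \label{dirac}
\end{align}
where
\begin{align}
\bm\Pi&=-i\hbar\bm\nabla-(E/c^2)\,\bm a\,,\\
2Mc^2&=E+Nmc^2-\tfrac{\hbar}{4}\bm\sigma\cdot\Bg\,,
\end{align}
and $\bm\nabla$ contains the spin connection of $\gamma_{ij}$. At the energies used below the matrix $M$ is positive, and $w$ can be eliminated exactly. Adding a potential $V$ which acts on $u$ and describes disorder, we obtain $Lu=0$ with
\begin{equation}
L=\bm\sigma\cdot\bm\Pi\,\frac{1}{2M}\,\bm\sigma\cdot\bm\Pi+m\phi+\frac{\hbar}{4}\bm\sigma\cdot\Bg+V-\varepsilon\,. \label{L}
\end{equation}
A mirror is the hard wall limit of such a potential. It imposes $u=0$, so that no Dirac current passes through it.

We also need the counterpart of a voltage. A reservoir in equilibrium has a constant chemical potential $\mu$ with respect to Killing energy, and the locally measured value is $\mu/N$ \cite{Klein}. A macroscopic ideal Fermi gas at zero temperature therefore fills its vessel up to the geoid on which $\mu/N=mc^2$. If two reservoirs have the filling levels $\phi_+$ and $\phi_-$, then
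\begin{equation}
\mu_\pm=m(c^2+\phi_\pm)\,,\qquad \mu_+-\mu_-=mU\,, \label{U}
\end{equation}
with $U=\phi_+-\phi_-$. This potential difference is defined by the redshift between the two levels.

\section{A relativistic gravitational Josephson effect}

We recall the standard argument \cite{Anderson,Anandan}. Let $H$ generate translations in $t$ and let $\hat n$ be the particle number. The order parameter $\hat O$ of a condensate removes $k$ particles, $[\hat n,\hat O]=-k\hat O$, where $k=1$ for bosons and $k=2$ for fermion pairs. An equilibrium state is invariant under the evolution generated by $H-\mu\hat n$, and hence
\begin{equation}
\langle\hat O(t)\rangle=e^{-ik\mu t/\hbar}\,\langle\hat O(0)\rangle\,.
\end{equation}
Take two condensates with the chemical potentials \eqref{U}. In the limit of a weak link their relative phase, and with it the current through the link, has the frequency
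\begin{equation}
f_{\text J}=\KJ\,U\,,\qquad \KJ=\frac{km}{h}\,. \label{jos}
\end{equation}
The only property of the metric used here is stationarity. From now on we take $k=2$.

\section{A relativistic gravitational quantum Hall effect}

The flat rotating plate of \cite{LU} cannot be our starting point. Its Hamiltonian is
\begin{equation}
\frac{\bm p^2}{2m}-\Omega L_z=\frac{(\bm p-m\bm\Omega\times\bm x)^2}{2m}-\frac{m}{2}\Omega^2\bm x^2\,.
\end{equation}
On the plane the left side is a sum of commuting operators with the spectra $[0,\infty)$ and $\hbar\Omega\mathbb Z$, so there is no gap. The last term equals the Landau spacing $2\hbar\Omega$ already at $m\Omega\bm x^2/\hbar=4$, which is the rim of a disc holding four flux quanta $h/m$. In cold gases this term is cancelled by a tuned trap \cite{Cooper}. We let gravity cancel it, as it does on the surface of a rotating liquid, and place the particles on a geoid.

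\emph{The plate.} Choose a piece of $\Sigma$ covered by coordinates $|x|,|y|\le d$, on which
\begin{equation}
\Eg\cdot\Bg\neq0\,. \label{EB}
\end{equation}
Let $z$ be the signed distance from $\Sigma$, increasing with $\phi$, and let $(x,y,z)$ be right-handed. On the plate $g=\partial_z\phi$ is positive, and the normal component $b$ of $\Bg$ has no zero. We take $b>0$; the other sign reverses the current. Both $g$ and $b$ may vary over the plate. At each point we order the numbers
\begin{equation}
\hbar b\,\big(n+\tfrac12\big)\pm\tfrac14\hbar|\Bg|\,,\qquad n=0,1,2,\dots \label{levels}
\end{equation}
as $\lambda_1\le\lambda_2\le\dots$. They will turn out to be the local Landau levels, split by the spin-rotation coupling \cite{HehlNi}. Choose an integer $s\ge1$ with $\lambda_s<\lambda_{s+1}$ on the whole plate. The value $s=1$ is always allowed. Every $s$ is allowed if $\Bg$ is inclined by less than $60^\circ$ to the vertical. There are then a smooth function $\eta(x,y)$ and a constant $\Delta>0$ with
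\begin{equation}
\lambda_s+3\Delta\le\eta\le\lambda_{s+1}-3\Delta\,. \label{gap}
\end{equation}
For any such $\eta$ we put the mirror at the height
\begin{equation}
z_0(x,y)=-\epsilon_1\Big(\frac{\hbar^2}{2m^2g}\Big)^{1/3}-\frac{\eta}{mg}\,, \label{mirror}
\end{equation}
where $-\epsilon_1=-2.338\ldots$ is the first zero of the Airy function. The first term compensates the energy of the lowest bouncing state \cite{Nesvizhevsky}. The freedom in $\eta$ is the tolerance for tilts and deformations of the mirror. The container is closed by side walls and by a lid at a fixed height $z_1>0$, low enough that the coordinates are regular and $\partial_z\phi>0$ inside. The disorder $V(\bm x)$ is any Hermitian $2\times2$ matrix function with $\|V\|\le\Delta$.

\emph{The contacts.} Four reservoirs are attached along the rim, one in each quadrant. They are numbered $1,2,3,4$ for the signs $(+,+)$, $(-,+)$, $(-,-)$, $(+,-)$ of $(x,y)$. We describe them by the usual wide band self-energy $-i\Gamma(\bm x)$. The function $\Gamma$ obeys $0\le\Gamma\le\Gamma_{\max}$, vanishes for $|x|,|y|<d/2$, and is at least $\Gamma_{\min}>0$ in a collar along the side walls. Otherwise it is arbitrary, so the contacts need not be ideal. With $\Gamma_j$ its restriction to quadrant $j$, the transmission from $l$ to $j$ is \cite{Caroli}
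\begin{equation}
T_{jl}(E)=4\Tr\big(\Gamma_jG\,\Gamma_lG^\dagger\big)\,,\quad G=(L-i\Gamma)^{-1}.
\end{equation}

Reservoirs 1 and 2 are filled to the level $\phi_+$, and 3 and 4 to the level $\phi_-$, where $m|\phi_\pm|\le\Delta$. The potential difference is thus applied along $y$. The Hall current $I$ is the rest mass gained per unit $t$ by the two reservoirs at $x<0$. For independent fermions at zero temperature the Landauer-B\"uttiker formula \cite{Buttiker} reads
\begin{equation}
I=\frac mh\int_{\mu_-}^{\mu_+}\big(T_{21}-T_{12}+T_{31}-T_{42}\big)\,dE\,. \label{LB}
\end{equation}

\emph{The result.} Let $n_\Phi=(m/h)\int b\,dA$ be the number of gravitomagnetic flux quanta through the plate. Keep the fields, the plate, the lid, $s$, $\eta$, $\Delta$, the collar and the bounds on $\Gamma$ fixed, so that $n_\Phi$ is proportional to $m$. In the Supplement we prove the following.

\emph{There are constants $C,\kappa>0$ such that, for all sufficiently large $n_\Phi$ and all admitted $V$, $\Gamma$ and $\phi_\pm$,}
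\begin{equation}
I=s\,\frac{m^2}{h}\,U\,(1+\delta)\,,\qquad|\delta|\le C\,e^{-\kappa\sqrt{n_\Phi}}\,. \label{main}
\end{equation}
\emph{The integrand of \eqref{LB} equals $s$ with this accuracy at each energy. The estimate is uniform as $c$ is increased at fixed $\phi$, $\bm a$ and $\gamma_{ij}$.}

The gravitational von Klitzing constant is therefore
\begin{equation}
\RK=\frac{h}{m^2}
\end{equation}
also in full General Relativity. Curvature, spin-orbit coupling and the energy dependence of $\bm\Pi$ and $M$ all shift the levels. Their entire effect on the current is contained in $\delta$, which decays faster than every power of $1/n_\Phi$.

One may also weight each particle by its energy $E/c^2$ in place of $m$. Since the integrand is quantized at each energy, the resulting current is
\begin{equation}
I_E=s\,\frac{m^2}{h}\,\frac{c^2}{2}\big(N_+^2-N_-^2\big)(1+\delta')\,,
\end{equation}
with the same bound on $\delta'$. The constant is unchanged, and the potential belonging to this current is $c^2N^2/2$.

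\emph{Examples.} On a turntable in uniform gravity $\Bg\approx2\bm\Omega$, and $\Sigma$ is close to Newton's paraboloid. For the neutron mass, $\RK=2.362\cdot10^{20}\,\text{m}^2/(\text{kg\,s})$. With $\Omega=2\pi\cdot10\,$Hz on Earth, the mirror has a radius of curvature of $2.5\,$mm, and an area of $4\,\text{mm}^2$ holds $n_\Phi\approx1300$. The level spacing $\hbar\Omega$ on the axis corresponds to a height of $0.4\,\mu$m and a temperature of $0.5\,$nK.

Frame dragging alone is also sufficient. For static observers outside the ergoregion of a Kerr black hole, $\Eg$ and $\Bg$ are nonzero multiples of the gradients of the real and imaginary parts of the Ernst potential $1-2M_{\text K}/Z$, where $Z=r+ia_{\text K}\cos\vartheta$ in geometric units \cite{Ernst}. In the Kerr metric $(\nabla Z)^2=1-2M_{\text K}r/|Z|^2$ is real and positive there. Up to nonzero factors we thus have
\begin{equation}
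\Eg\cdot\Bg\propto\operatorname{Im}Z^{-4}\propto a_{\text K}r\cos\vartheta\,\big(r^2-a_{\text K}^2\cos^2\vartheta\big)\,.
\end{equation}
For $0<a_{\text K}\le M_{\text K}$, condition \eqref{EB} holds at every such point off the equatorial plane.

\section{A relativistic metrological triangle}

A pump which moves one particle per cycle at the frequency $f_{\text P}$ carries the current $mf_{\text P}$. Let it balance the Hall current, and let a Josephson junction measure the same $U$. Equations \eqref{jos} and \eqref{main} give
\begin{equation}
\frac{f_{\text P}}{f_{\text J}}=\frac s2\,(1+\delta)\,. \label{closure}
\end{equation}
Up to $\delta$, the measured constants therefore satisfy
\begin{equation}
m=\frac{2}{\KJ\RK}\,,\qquad h=\frac{4}{\big(\KJ\big)^2\RK}\,. \label{triangle}
\end{equation}
These are the relations of \cite{LU}, written for fermion pairs. They now hold in every stationary space-time which contains a plate with \eqref{EB}. Both frequencies in \eqref{closure} refer to one clock. If each is read from a clock at its own device, the right side is multiplied by the redshift factor $N_{\text J}/N_{\text P}$.

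The Supplement extends \eqref{main} to charged particles in additional stationary electric and magnetic fields. It gives $R_{\text K}=h/e^2$ with an error of the same form. For this class of devices, the independence of gravity expected in \cite{HOR} thus holds to all orders and in the presence of disorder and edges. With $K_{\text J}=2e/h$ it follows that
\begin{equation}
K_{\text J}^2R_{\text K}=\big(\KJ\big)^2\RK
\end{equation}
up to the two exponentially small errors.

\section{Summary and discussion}

We have shown that the gravitational metrological triangle does not depend on the weak field analogy with electrodynamics. The geometry has to supply a timelike Killing vector and a region with $\Eg\cdot\Bg\ne0$. The field equations were not used, so the result holds in every metric theory with a minimally coupled Dirac field.

This bears on tests of the Weak Equivalence Principle. In \cite{LU} a violation shows up as $\RK=h/(m_{\text i}m_{\text g})$. By \eqref{main}, relativistic effects in the Hall device cannot imitate this signal beyond $\delta$. The reservoirs can. Suppose that their levels are read at marks where the local chemical potential is $m_*c^2$, for instance because of binding energy. Then $\mu_+-\mu_-=m_*U$, and one finds $\KJ=2m_*/h$ and $\RK=h/(mm_*)$. This is the pattern of a violation with $m_{\text g}/m_{\text i}=m_*/m$. Such a test therefore needs an independent value of $m_*$. The ratio \eqref{closure} is insensitive to it.

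Our result concerns noninteracting test particles, zero temperature, wide band contacts and a bias smaller than the gap. We have not evaluated $C$, $\kappa$ or the threshold for $n_\Phi$. The numbers given above show the scales of an experiment and are not an uncertainty budget.

\section{Supplementary material}

We first derive \eqref{dirac} and then prove \eqref{main}. The proof establishes a local gap, deduces the decay of $G$, and reduces the current to that of a straight edge. It draws on three known ideas: the Combes-Thomas estimate \cite{CT}, the conserved flow of a quasilocal unitary \cite{Kitaev}, and the winding number of a reflection matrix \cite{BGO,FHA}.

We set $\hbar=1$, fix $|\varepsilon|\le\Delta$, and take $m$ large. The positive constants $C$ and $\kappa$ may change from line to line, but do not depend on $m$, $\varepsilon$, $V$ or $\Gamma$. We write $A\simeq B$ for $|A-B|\le Ce^{-\kappa\sqrt m}$, and $\|\cdot\|_2$ for the Hilbert-Schmidt norm. The speed of light enters $L$ only through
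\begin{equation}
m_E=\frac{E}{c^2}=m+O(1)\,,\quad M=m+\frac{m\phi}{2c^2}+O(1)\,,
\end{equation}
so all estimates are uniform as $c$ increases.

\subsection{The stationary Dirac equation}

In this subsection $c=1$. Writing the spinor as $N^{-3/2}\psi$ removes the conformal factor from \eqref{metric} and replaces $m$ by $Nm$. Take the coframe $e^0=dt-a$, $e^i$, with $e^i$ orthonormal for $\gamma_{ij}$, and let $F=da$. The structure equations give
\begin{equation}
\omega_{0i}=\tfrac12F_{ij}e^j\,,\qquad\omega_{ij}=\bar\omega_{ij}-\tfrac12F_{ij}e^0\,,
\end{equation}
where the bar refers to $\gamma_{ij}$. The dual frame is $e_0=\partial_t$, $e_i=\bar e_i+a_i\partial_t$, which produces $\bm\Pi$ for $\psi\propto e^{-iEt}$. In the Dirac equation
\begin{equation}
\hat\gamma^A\big(e_A+\tfrac14\omega_{BC}(e_A)\hat\gamma^B\hat\gamma^C\big)\psi=Nm\,\psi
\end{equation}
the terms containing $F$ add up to
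\begin{equation}
\big(\tfrac14-\tfrac18\big)F_{ij}\hat\gamma^0\hat\gamma^i\hat\gamma^j=\tfrac i4\hat\gamma^0\,\bm\sigma\cdot\Bg\,.
\end{equation}
With $\hat\gamma^0=i\beta$ and $\hat\gamma^j=i\beta\alpha^j$ we obtain $E\psi=(\bm\alpha\cdot\bm\Pi+\beta Nm+\frac14\bm\sigma\cdot\Bg)\psi$. This is \eqref{dirac}.

\subsection{The local Landau levels}

Write $L=Q+V-\varepsilon$, and let $q$ be the quadratic form of $Q$ with Dirichlet conditions. In our coordinates $\gamma=dz^2+\gamma_{\alpha\beta}dx^\alpha dx^\beta$ with $\alpha,\beta\in\{x,y\}$. We use the orthonormal frame obtained from the coordinates by the Gram-Schmidt procedure. A shift of $t$ by a function of position achieves $a_z=0$ and does not affect $T_{jl}$.

Put $r=m^{-2/5}$ and let $u$ be supported within a distance $O(r)$ of a point $p$ of the plate. There $M=m(1+O(r))$. The Lichnerowicz identity
\begin{equation}
(\bm\sigma\cdot\bm\Pi)^2=\bm\Pi^2+\tfrac14R_\gamma-m_E\,\bm\sigma\cdot\Bg\,, \label{lich}
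\end{equation}
with $R_\gamma$ the scalar curvature, gives
\begin{align}
q(u)={}&(1+O(r))\frac{\|\bm\Pi u\|^2}{2m}\nonumber\\
&+\big\langle u,\big(m\phi-\tfrac14\bm\sigma\cdot\Bg(p)+O(r)\big)u\big\rangle\,.
\end{align}
Introduce $\zeta=z-z_0(x,y)>0$ and absorb the volume density into $u$. Both $z_0$ and its gradient are $O(m^{-2/3})$. Let $a^{(1)}$ be the first order Taylor polynomial of $a|_{z=0}$ at $p$, and $\pi_\alpha=-i\partial_\alpha-m_Ea^{(1)}_\alpha$. Since $mr^2=m^{1/5}$,
\begin{align}
\Pi_z&=-i\partial_\zeta+O(1)\,,\nonumber\\
\Pi_\alpha&=\pi_\alpha+O(m^{-2/3})\,\partial_\zeta+O(m^{1/3}+m\zeta)\,, \label{expand}\\
m\phi&=mg(p)\zeta\,(1+O(r))-E_1-\eta(p)+O(rm^{1/3})\,.\nonumber
\end{align}
Here $E_j=\epsilon_j\,(mg(p)^2/2)^{1/3}$, with $-\epsilon_j$ the Airy zeros, are the bouncing energies. The last line uses \eqref{mirror}.

On the half-space $\zeta>0$ define
\begin{align}
q_\parallel(u)&=\tfrac{1}{2m}\gamma^{\alpha\beta}(p)\langle\pi_\alpha u,\pi_\beta u\rangle\,,\nonumber\\
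q_\perp(u)&=\tfrac1{2m}\|\partial_\zeta u\|^2+mg(p)\langle u,\zeta u\rangle\,,\\
q_p&=q_\parallel+q_\perp-E_1-\eta(p)-\tfrac14\bm\sigma\cdot\Bg(p)\,.\nonumber
\end{align}
We have $q_\perp(u)\ge E_1\|u\|^2$, and $m\zeta^2\le Cr\,m\zeta$ on the support of $u$. Hence $\|(\Pi_\alpha-\pi_\alpha)u\|^2/m\le Cr\,q_\perp(u)$. The errors from the other two lines of \eqref{expand} are also at most $Cr\,q_\perp(u)$. By the Cauchy-Schwarz inequality,
\begin{equation}
|q-q_p|\le C\big(rq_\parallel+rq_\perp+\sqrt{r\,q_\perp q_\parallel}\,\big)\,.
\end{equation}
Let $\|u\|_p^2=q_p(u)+C_0\|u\|^2$ with a large fixed $C_0$. Then $q_\parallel(u)\le\|u\|_p^2$ and $q_\perp(u)\le Cm^{1/3}\|u\|_p^2$. As $rm^{1/3}=m^{-1/15}$, we arrive at
\begin{equation}
|q(u)-q_p(u)|\le Cm^{-1/30}\|u\|_p^2\,. \label{compare}
\end{equation}

The operator $Q_p$ of $q_p$ separates into a Landau, an Airy and a spin part. Its spectrum consists of the numbers
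\begin{equation}
\frac{m_E}{m}\,b\big(n+\tfrac12\big)\pm\tfrac14|\Bg|-\eta+E_j-E_1\,,
\end{equation}
evaluated at $p$. Those with $j\ge2$ grow like $m^{1/3}$. Since $\|V-\varepsilon\|\le2\Delta$, condition \eqref{gap} implies
\begin{equation}
\|(Q_p+V-\varepsilon)^{-1}\|\le3/\Delta \label{localgap}
\end{equation}
for large $m$, where $V$ is extended by zero. This remains true if $3\Delta$ in \eqref{gap} is weakened to $\frac52\Delta$. We will use this margin later.

\subsection{Decay of the Green function}

\emph{Localization.} For a real bounded Lipschitz function $f$ let
\begin{equation}
D_f=(\bm\sigma\cdot\bm\nabla f)\frac1{2M}(\bm\sigma\cdot\bm\nabla f)\,,\quad 0\le D_f\le\frac Cm|\bm\nabla f|^2.
\end{equation}
The product rule gives, in the sense of forms,
\begin{align}
e^{-\tau f}Q\,e^{\tau f}&=Q+\tau[Q,f]-\tau^2D_f\,, \label{conj}\\
\sum_\nu q(\chi_\nu u)&=q(u)+\sum_\nu\langle u,D_{\chi_\nu}u\rangle\,, \label{IMS}
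\end{align}
for complex $\tau$ and for real $\chi_\nu$ with $\sum\chi_\nu^2=1$.

Choose the $\chi_\nu$ supported in cubes of side $r$, with bounded overlap and $|\bm\nabla\chi_\nu|\le C/r$. Let $\tilde\chi_\nu$ be similar cutoffs which equal one near the support of $\chi_\nu$. The last term of \eqref{IMS} is then at most $Cm^{-1/5}\|u\|^2$. In cubes lying above $z=r$ we have $m\phi\ge m^{3/5}/C$. In the other cubes \eqref{compare} applies. Thus $Q\ge-C$, and for large enough $C_0$
\begin{equation}
\|u\|_+^2:=q(u)+C_0\|u\|^2\ge\|u\|^2\,.
\end{equation}
We denote the dual norm by $\|\cdot\|_-$.

For imaginary $\tau$, \eqref{conj} expresses $\|e^{\tau f}u\|_+^2\ge0$ as a quadratic polynomial in $\operatorname{Im}\tau$. Its discriminant gives $|\langle u,[Q,f]u\rangle|^2\le4\|u\|_+^2\langle u,D_fu\rangle$. Since $i[Q,f]$ is Hermitian,
\begin{equation}
\|[Q,f]u\|_-\le Cm^{-1/2}\|\bm\nabla f\|_\infty\|u\|_+\,. \label{comm}
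\end{equation}

Any family with $\sum f_\nu^2\le C$ and $\sum|\bm\nabla f_\nu|^2\le Cm$ can be rescaled so that $\sum f_\nu^2\le\frac12$, and then completed to a partition of unity by one more function. So \eqref{IMS} gives the first of the bounds
\begin{equation}
\sum_\nu\|f_\nu u\|_+^2\le C\|u\|_+^2\,,\quad\sum_\nu\|\chi_\nu v\|_-^2\le C\|v\|_-^2\,. \label{sums}
\end{equation}
The second is dual to $\|\sum\chi_\nu u_\nu\|_+^2\le C\sum\|u_\nu\|_+^2$, which follows from the first and the bounded overlap. The same bounds hold for $\|\cdot\|_p$.

\emph{Invertibility.} Let $\mathcal L=L-i\Gamma$. We claim that
\begin{equation}
\|u\|_+\le C\|\mathcal Lu\|_-\,. \label{inv}
\end{equation}
First let $u$ be supported in one cube. There are three cases.

(i) The cube lies above $z=r$. Then $\operatorname{Re}\langle u,\mathcal Lu\rangle\ge\frac12\|u\|_+^2$, which gives \eqref{inv}.

(ii) The cube lies in the collar. Then $\Gamma_{\min}\|u\|^2\le|\operatorname{Im}\langle u,\mathcal Lu\rangle|$. Together with $\|u\|_+^2\le\operatorname{Re}\langle u,\mathcal Lu\rangle+C\|u\|^2$ this gives \eqref{inv}.

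(iii) Every other cube is close to a point $p$ of the plate and far from the side walls. Let $\mathcal L_p=Q_p+V-\varepsilon-i\Gamma$ on the half-space, with $\Gamma$ extended by zero. For $v$ in its domain,
\begin{equation}
\|\Gamma v\|^2\le\Gamma_{\max}\langle v,\Gamma v\rangle\le\Gamma_{\max}\|v\|\,\|\mathcal L_pv\|\,.
\end{equation}
By \eqref{localgap}, $\frac\Delta3\|v\|\le\|\mathcal L_pv\|+\|\Gamma v\|$, and hence $\|v\|\le C\|\mathcal L_pv\|$. The adjoint obeys the same bound, so $\|\mathcal L_p^{-1}\|\le C$. Since $\mathcal L_p-(Q_p+C_0)$ is bounded, two applications of the resolvent identity show that $\mathcal L_p^{-1}$ is also bounded from the dual of $\|\cdot\|_p$ to $\|\cdot\|_p$. There is thus a $v$ with $\|v\|_p=1$ and $|\langle v,\mathcal L_pu\rangle|\ge\|u\|_p/C$. Replacing $v$ by $\tilde\chi_\nu v$ leaves this pairing unchanged and keeps the norm bounded. Now \eqref{compare}, in polarized form, allows us to replace $\mathcal L_p$ by $\mathcal L$ and $\|\cdot\|_p$ by $\|\cdot\|_+$. This gives \eqref{inv}.

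For general $u$ we write $\mathcal L\chi_\nu u=\chi_\nu\mathcal Lu+[Q,\chi_\nu]\tilde\chi_\nu u$. Equations \eqref{IMS}, \eqref{comm} and \eqref{sums} yield
\begin{align}
\|u\|_+^2&\le\sum_\nu\|\chi_\nu u\|_+^2\le C\sum_\nu\|\mathcal L\chi_\nu u\|_-^2\nonumber\\
&\le C\|\mathcal Lu\|_-^2+Cm^{-1/5}\|u\|_+^2\,.
\end{align}
This proves \eqref{inv} for large $m$. The same argument applies to $\mathcal L^\dagger$. So $G$ exists and is uniformly bounded from $\|\cdot\|_-$ to $\|\cdot\|_+$.

\emph{Decay.} Let $|\bm\nabla f|\le\kappa\sqrt m$. By \eqref{conj} and \eqref{comm}, $e^f\mathcal Le^{-f}-\mathcal L$ has norm at most $C(\kappa+\kappa^2)$ from $\|\cdot\|_+$ to $\|\cdot\|_-$. For a small fixed $\kappa$ a Neumann series gives
\begin{equation}
\|e^fGe^{-f}v\|_+\le C\|v\|_-\,. \label{CT}
\end{equation}
Let $X$ and $Y$ be sets at a distance of at least $\rho$, with indicator functions $1_X$ and $1_Y$. The choice $f=\kappa\sqrt m\,\min\{\operatorname{dist}(\cdot,Y),\rho\}$ shows that $\|1_XG1_Y\|\le Ce^{-\kappa\rho\sqrt m}$.

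We need this bound in the Hilbert-Schmidt norm. By \eqref{lich}, $\|u\|_{H^1}\le Cm\|u\|_+$ on any box of fixed size on which $\bm a$ is bounded. The embedding of $H^1$ into $L^2$ on a three-dimensional box has singular values $O(j^{-1/3})$. For $X$ and $Y$ in such boxes, $1_XG1_Y$ factors through one such embedding and the adjoint of another. Its singular values therefore satisfy $s_j\le Cm^2j^{-2/3}$. In particular $\|1_XG1_Y\|_2\le Cm^2$, and $\sum s_j^2\le s_1^{1/4}\sum s_j^{7/4}$ gives
\begin{equation}
\|1_XG1_Y\|_2^2\le Cm^{7/2}e^{-\kappa\rho\sqrt m/4}\,. \label{HS}
\end{equation}

Finally, let two devices with Green functions $G$ and $\tilde G$ coincide within a fixed distance $\rho$ of such a set $X$. Take a cutoff $\chi$ which equals one within $\rho/2$ of $X$ and vanishes beyond $3\rho/4$. Then
\begin{equation}
1_X(G-\tilde G)1_X=1_X\tilde G\,[Q,\chi]\,G1_X\,.
\end{equation}
The function $f=\kappa\sqrt m\,\min\{\operatorname{dist}(\cdot,X),\rho/2\}$ is constant on the support of the commutator. By \eqref{comm} and \eqref{CT} the right side is thus exponentially small in norm. The singular values of the left side are $O(m^2j^{-2/3})$, and so
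\begin{equation}
\|1_X(G-\tilde G)1_X\|_2\simeq0\,. \label{local}
\end{equation}

\subsection{Reduction to a straight edge}

Let $W=2i\sqrt\Gamma\,G\sqrt\Gamma$, so that $T_{jl}=\|1_jW1_l\|_2^2$. The identities $G-G^\dagger=2iG\Gamma G^\dagger=2iG^\dagger\Gamma G$ show that $S=1+W$ is unitary. Hence $W^\dagger W=WW^\dagger$. The trace of this equation over $x<0$ is
\begin{equation}
\sum_{j=2,3}\ \sum_{l=1,4}(T_{jl}-T_{lj})=0\,.
\end{equation}
Diagonally opposite contacts are a fixed distance apart, so their transmissions are $\simeq0$ by \eqref{HS}. The integrand of \eqref{LB} is therefore $\simeq T_{21}-T_{12}$, and
\begin{equation}
T_{21}-T_{12}\simeq T_{43}-T_{34}\,. \label{flow}
\end{equation}

Let $X=\{|x|<d/4,\ y\ge d/2\}$. A point of contact 1 and a point of contact 2 are a fixed distance apart unless both lie in $X$. By \eqref{HS} and \eqref{local}, we may thus alter the device in $y<0$ at an exponentially small cost to the left side of \eqref{flow}, provided the estimates above hold for the altered device. We use this freedom to make the right side computable. The altered metric need not solve any field equation.

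Let $p=(0,-d,0)$. Define frozen data by
\begin{equation}
\gamma^0=\gamma(p)\,,\quad\phi^0=g(p)z\,,\quad\eta^0=\eta(p)\,,
\end{equation}
and let $a^0$ be the first order Taylor polynomial of $a$ at $p$. Take a smooth cutoff $\theta(x,y)$ with $|\bm\nabla\theta|\le C/\rho$ which equals one for $|x|,|y+d|\le3\rho$ and vanishes if either exceeds $4\rho$. Replace each of the four data $A$ by $\theta A^0+(1-\theta)A$, and define the mirror by \eqref{mirror} with the new data.

The surface $z=0$ is still the geoid $\phi=0$. On it $g$, $\Bg$ and $\eta$ change by $O(\rho)$, because $a-a^0=O(\rho^2)$ there. We fix $\rho<d/8$, independently of $m$, so small that $g$ and $b$ stay positive and \eqref{gap} holds with $\frac52\Delta$. In $y<0$ we also set $V=0$, and take $\Gamma=\Gamma_{\min}$ for $\max(|x|,|y|)>d-\rho$ and $\Gamma=0$ elsewhere. All estimates above, including \eqref{flow}, apply to the altered device.

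Near $X'=\{|x|<2\rho,\ y<-d+\rho\}$ it coincides with a straight edge. By this we mean the device on the half-plane $y>-d$ with frozen data, $V=0$, and $\Gamma=\Gamma_{\min}$ on the strip $y<-d+\rho$ only. The previous two subsections apply to the straight edge without change. Its field $da^0$ is constant, so we can use a gauge which is linear in $y,z$ and independent of $x$. Then \eqref{HS} holds uniformly for unit pieces of the strip and can be summed over them.

In both devices, pairs of contact points on opposite sides of $x=0$ which are not both in $X'$ contribute $\simeq0$ to $T_{43}$ and $T_{34}$. With \eqref{local} we conclude that the integrand of \eqref{LB} is $\simeq\mathcal N$, where
\begin{equation}
\mathcal N=\|1_{x>0}W1_{x<0}\|_2^2-\|1_{x<0}W1_{x>0}\|_2^2
\end{equation}
is evaluated for the straight edge.

\subsection{The current along a straight edge}

It remains to show that $\mathcal N=s$. We now keep $m$ large and fixed. The operator $W$ is a convolution in $x$ with an operator valued kernel $W(\xi)$. By \eqref{HS}, $\|W(\xi)\|_2^2$ is integrable with an exponential weight. The Fourier transform $W_k=\int e^{-ik\xi}W(\xi)\,d\xi$ is therefore smooth in the Hilbert-Schmidt norm and tends to zero as $k\to\pm\infty$. Plancherel's theorem gives
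\begin{equation}
\mathcal N=\int\xi\,\|W(\xi)\|_2^2\,d\xi=\frac{i}{2\pi}\int\Tr\big(W_k^\dagger\partial_kW_k\big)\,dk\,.
\end{equation}
We use the regularized determinant $\det_2(1+W)=\det[(1+W)e^{-W}]$. It is continuous in the Hilbert-Schmidt norm, is nonzero if $S=1+W$ is invertible, and obeys $\partial\log\det_2S=\Tr[(S^{-1}-1)\partial S]$ \cite{Simon}. Since $S_k^{-1}-1=W_k^\dagger$, the number $-\mathcal N$ is the winding number of the loop $k\mapsto\det_2S_k$.

Let $L_k$ be the restriction of $L$ to the wave number $k$. The component $\Pi_x$ equals $k+m_EF_{xy}y$ plus a bounded function of $z$, and $F_{xy}>0$. So $L_k$ is bounded below by a positive multiple of $-\partial_y^2-\partial_z^2+y^2$ minus a constant. Its resolvent is Hilbert-Schmidt. It depends continuously on $k$ in that norm, because the form of $L_k$ is a polynomial in $k$ on a fixed domain. Let $\Lambda_1(k)\le\Lambda_2(k)\le\dots$ be the eigenvalues of $L_k$.

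For $k\to+\infty$ we have $\Pi_x\to\infty$ uniformly on $y>-d$, and hence $\Lambda_1(k)\to\infty$.

For $k\to-\infty$ we compare with the restriction $Q_{p,k}$ of $Q_p$. For frozen data, \eqref{compare} holds at each $k$ and requires only that $u$ be supported in $z<2r$. Apply \eqref{IMS} to $q$ and to $q_p$ with two functions of $z$, one supported in $z<2r$ and one in $z>r$. The localization error is $O(m^{-1/5})$, and in $z>r$ both forms exceed $m^{3/5}/C$. By the min-max principle, the first $s+1$ eigenvalues of $L_k+\varepsilon$ and of $Q_{p,k}$ then differ by an amount which tends to zero with $1/m$. This holds uniformly for all $k$ at which the latter eigenvalues stay below a fixed bound.

The horizontal part of $Q_{p,k}$ is, up to a phase transformation, a harmonic oscillator with a wall at $y=-d$. Its center moves to $y=+\infty$ as $k\to-\infty$, so its levels converge to the Landau levels. By \eqref{gap}, for all sufficiently negative $k$,
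\begin{equation}
\Lambda_s(k)<-\Delta\,,\qquad\Lambda_{s+1}(k)>\Delta\,. \label{ends}
\end{equation}

To find the winding number we deform the absorber. Take a continuous function $P\ge0$ with support in $(-\Delta,\Delta)$ and $P(0)>0$. Replace $\Gamma$ in $W_k$ by
\begin{equation}
\Gamma_k^\tau=(1-\tau)\Gamma+\tau P(L_k)\,,\qquad0\le\tau\le1\,.
\end{equation}
For $\tau>0$ the operator $L_k-i\Gamma_k^\tau$ is again invertible. Indeed, a vector $u$ in its kernel has $\langle u,\Gamma_k^\tau u\rangle=0$. This forces $P(L_k)u=0$ and $L_ku=0$, so $u=0$. Hence $\det_2S_k^\tau$ is continuous in $(k,\tau)$ and has no zero.

The ends of the loop stay fixed during the deformation. For large $|k|$, $L_k$ is invertible and $P(L_k)=0$. With the self-adjoint operator $A_k=\sqrt\Gamma\,L_k^{-1}\sqrt\Gamma$ we then have
\begin{equation}
W_k^\tau=\frac{2i(1-\tau)A_k}{1-i(1-\tau)A_k}\,,
\end{equation}
and so $\|W_k^\tau\|_2\le\|W_k\|_2\to0$.

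The winding number can therefore be evaluated at $\tau=1$. There $W_k^1$ has finite rank and vanishes for large $|k|$. The factor $e^{-\Tr W_k^1}$ does not wind, and
\begin{equation}
\det S_k^1=\prod_j\frac{\Lambda_j+iP(\Lambda_j)}{\Lambda_j-iP(\Lambda_j)}\,.
\end{equation}
By \eqref{ends}, each $\Lambda_j$ with $j\le s$ runs from below $-\Delta$ to above $\Delta$. Its factor winds by $-1$. Every other $\Lambda_j$ begins and ends above $\Delta$ and contributes zero. Thus $\mathcal N=s$.

The integrand of \eqref{LB} is consequently $\simeq s$, uniformly for $|\varepsilon|\le\Delta$. Integrating, and using \eqref{U} and $n_\Phi\propto m$, we obtain \eqref{main}.

\subsection{Charged particles}

Write a stationary electromagnetic potential $\mathcal A$ as
\begin{equation}
e\mathcal A=-m\phi'\,\big(dt-a/c^2\big)+m\,a'\,,
\end{equation}
and keep $\phi'$ and $\bm a'$ fixed as $m$ grows. Minimal coupling adds $-m\bm a'$ to $\bm\Pi$, adds $m\phi'$ to the potential in \eqref{L}, and adds $-m\phi'$ to $2Mc^2$.

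The plate now lies in the surface $\phi+\phi'=0$, on which $M=Nm+O(1)$. We set $g=\partial_z(\phi+\phi')$, and $b$ is the normal component of $\bm B=\bm\nabla\times(\bm a+\bm a')$. Both are assumed to be positive, and the lid is taken low enough that $M\ge m/C$. In \eqref{mirror}, $2m^2g$ becomes $2Nm^2g$. The levels \eqref{levels} become
\begin{equation}
\frac bN\Big(n+\frac12\Big)\pm\Big|\frac{\bm B}{2N}-\frac{\Bg}{4}\Big|\,,
\end{equation}
and \eqref{gap} is required for these.

The proof needs two changes. First, the kinetic mass in $q_\parallel$ and $q_\perp$ is $N(p)m$, and the spin term of $q_p$ is $\bm\sigma\cdot(\Bg/4-\bm B/2N)$ at $p$. Second, in the reduction to a straight edge we freeze $\phi+\phi'$ to $g(p)z$ and $N$ to $N(p)$, and we linearize both $a$ and $a'$ in the gauge $a_z=a_z'=0$. The estimates use about $M$ only that it is of order $m$ and has the relative variation $O(r)$ in a cube. They are therefore unchanged. The particle current is again $s(\mu_+-\mu_-)(1+\delta)/h$. With the voltage $(\mu_+-\mu_-)/e$ this gives $R_{\text K}=h/e^2$.

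\end{document}
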